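\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Torsion and moduli of Burniat surfaces]
{A short proof of Kulikov's theorem on Burniat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulikov showed that the Burniat surface with $K^2=2$ is a Campedelli
surface, with torsion group $(\ZZ/2\ZZ)^3$, and described the irreducible
components of the moduli space through the Burniat surfaces. The first
result is deduced here from one polynomial identity and the Lefschetz
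theorem. The second, with the correction found by Bauer and Catanese, is
deduced from one formula, which expresses the obstruction space of any
Burniat surface in terms of the lines passing through certain points of
the plane.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The surfaces of Campedelli and of Burniat are among the oldest examples of
complex surfaces of general type with $p_g=0$. The former are
$(\ZZ/2\ZZ)^3$-coverings of the plane branched along seven lines. The
latter are $(\ZZ/2\ZZ)^2$-coverings branched along nine lines
(\cite{Bu}, \cite{Pe}). They form six families
$\B_6,\B_5,\B_4',\B_4'',\B_3,\B_2$, where the index is the value of $K^2$.

We give a short proof of the main results of Kulikov \cite{Ku} on these
families. Regard each family as a subset of the moduli space of surfaces of
general type, and let $\mathcal C$ be the closure of the set of Campedelli
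surfaces. Write $\Tors(X)$ for the torsion of $H_1(X,\ZZ)$, $\Theta_X$ for
the tangent sheaf, and $\Def(X)$ for the base of the Kuranishi family.

\begin{thm}\label{main}
Let $X$ be a Burniat surface and $\B$ its family.
\begin{itemize}
\item[(i)] If $K_X^2=2$, then $X$ is a Campedelli surface and
$$\pi_1(X)\simeq\Tors(X)\simeq(\ZZ/2\ZZ)^3.$$
\item[(ii)] The space $\Def(X)$ is smooth, so $X$ lies on a unique
irreducible component $\mathcal M$ of the moduli space. The dimensions are
$$
\begin{array}{c|cccccc}
\B&\B_6&\B_5&\B_4'&\B_4''&\B_3&\B_2\\ \hline
\dim\B&4&3&2&2&1&0\\
h^2(\Theta_X)&6&3&0&1&0&0\\
h^1(\Theta_X)=\dim\mathcal M&4&3&2&3&4&6
\end{array}
$$
Each $\B$ is irreducible and unirational, and is rational if
$\dim\B\le2$. The families $\B_6,\B_5,\B_4'$ are dense in their
components, $\B_4'$ and $\B_4''$ are disjoint, and the component through
$\B_2$ is $\mathcal C$.
\end{itemize}
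\end{thm}

Apart from one column, this is the content of Propositions 4.12 and 4.24
and Corollaries 4.23 and 4.25 of \cite{Ku}, non-singularity of the moduli
space being understood as smoothness of $\Def(X)$. The exception is
$\B_4''$, for which \cite{Ku} asserts $h^2(\Theta_X)=0$ and
$\dim\mathcal M=2$. Bauer and Catanese showed that this is false and found
the values above (\cite{BC2}, \cite{BC3}). We prove the corrected
statement. Kulikov's theorem on the automorphisms of a generic Campedelli
surface is obtained along the way. His other examples, the Godeaux surface
and a surface with $K^2=6$ and $3$-torsion, are independent of
Theorem \ref{main} and are not considered here.

In \cite{Ku}, the $2$-torsion is found by listing divisors, the full
torsion group by appeal to Miyaoka \cite{Mi}, and the isomorphism in (i)
by contracting seven curves on a double plane. Another proof of (i) is in
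\cite{BC1}, where $\pi_1(X)$ is computed from Inoue's model in a product
of three elliptic curves. We write Kulikov's double plane in coordinates.
The isomorphism then becomes the identity \eqref{identity}, and the
fundamental group is read off from the classical model of a Campedelli
surface by four quadrics (see \cite{Mi}). No bound on the torsion and no
classification theorem is needed.

Part (ii) depends on the computation of $H^2(\Theta_X)$. This was done in
\cite{MP} for $\B_6$, in \cite{Ku} by a local analysis at each kind of
multiple point, and in \cite{BC2}, \cite{BC3} by determining direct images
of logarithmic sheaves under blow-downs. We show that each non-invariant
eigenspace is dual to the space of sections of a single line bundle, given
by the same formula in all six cases (Proposition \ref{H2}). The tool is a
pencil of lines. Pencils were used in such computations in the appendix of
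\cite{BC3} and in \cite[3.3.2]{CC}; the saving here is that nothing is
blown down and no cases are distinguished. The residue argument for the
invariant eigenspace follows \cite{BC2}, and the deformation in
Claim \ref{nodal}, needed only for the corrected column, is that of
\cite{BC3}.

Section 1 contains the construction of the surfaces, and their invariants
are calculated in Section 2. Part (i) is proved in 3.1 and 3.2, which use
only Claim \ref{inv} from Section 2. Part (ii) is proved in 3.3.

\section{Coverings of the plane branched over Burniat arrangements}

The index $i$ runs through $\ZZ/3\ZZ$. Let $p_1,p_2,p_3$ be the coordinate
points of the plane with coordinates $(x_1:x_2:x_3)$. The function
$t_i=x_{i+1}/x_{i+2}$ defines the pencil of lines through $p_i$, and
$t_1t_2t_3=1$. Choose non-zero numbers $a_i\ne b_i$ and put
$$\delta_i=x_{i+2}(x_{i+1}-a_ix_{i+2})(x_{i+1}-b_ix_{i+2}).$$
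The nine lines $\delta_1\delta_2\delta_3=0$ form a {\it Burniat
arrangement}. The corresponding {\it Burniat surface} is the minimal model
of the field
\begin{equation}\label{field}
\CC(\PP^2)\bigl(\sqrt{\delta_1/\delta_2},\sqrt{\delta_2/\delta_3}\bigr).
\end{equation}

Besides the fourfold points $p_i$, the arrangement has only double and
triple points. Let $s$ be the number of triple points. They correspond to
those vertices $(t_1,t_2,t_3)$ of the cube $\prod\{a_i,b_i\}$ at which
$t_1t_2t_3=1$. No two such vertices are adjacent. Hence a line through
$p_i$ contains at most two triple points, and for $s\ge2$ we have either
two opposite vertices or some vertices of an inscribed tetrahedron. After
rescaling the coordinates, interchanging some $a_i$ with $b_i$, and
shifting the indices, we are in one of the following cases, where
$a=(a_1,a_2,a_3)$:
$$
\begin{array}{lll}
\B_6:&s=0,&a_1=a_2=1;\\
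\B_5:&s=1,&a=(1,1,1);\\
\B_4':&s=2,&a=(1,1,1),\quad b_1b_2b_3=1;\\
\B_4'':&s=2,&a=(1,1,1),\quad b_2b_3=1;\\
\B_3:&s=3,&a=(1,1,1),\quad b_2b_3=b_3b_1=1;\\
\B_2:&s=4,&a=(1,1,1),\quad b_1=b_2=b_3=-1.
\end{array}
$$
In each case the parameters run through a dense open subset of
$(\CC^*)^{4-s}$. The adjacencies noted in \cite{Ku} are visible in these
equations. For $s=2$, the two triple points are collinear with one of the
$p_i$ only in the case $\B_4''$, and then only with $p_1$.

Let $Y$ be the blow-up of $\PP^2$ at the $p_i$ and at the triple points.
Denote by $H$ the pull-back of a line, by $E_i$ the curve over $p_i$, and
by $Q$ the sum of the curves over the triple points. Thus
$-K_Y\sim3H-\sum E_i-Q$. We identify lines with their strict transforms.
Let $D_i$ be the sum of $E_{i+2}$ and the three lines $\delta_i=0$. Then
\begin{equation}\label{Di}
D_i\sim3H-3E_i-E_{i+1}+E_{i+2}-Q\sim-K_Y-2E_i+2E_{i+2}.
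\end{equation}
Each $D_i$ is smooth, $D=\sum D_i$ has normal crossings, and the divisor
of $\delta_i/\delta_{i+1}$ is congruent to $D_i+D_{i+1}$ modulo $2$.
Therefore the normalization $f:X\to Y$ of $Y$ in the field \eqref{field}
is a smooth $(\ZZ/2\ZZ)^2$-covering with branch divisors $D_1,D_2,D_3$.

For any smooth $(\ZZ/2\ZZ)^2$-covering of a smooth surface one has
$f_*\OO_X=\OO_Y\oplus\bigoplus\OO_Y(-L_i)$ with
$2L_i\sim D_{i+1}+D_{i+2}$, and the following standard formulas hold
(see \cite[\S2]{Ca}, in particular Theorem 2.16):
\begin{align}
2K_X&\sim f^*(2K_Y+D),\label{hur}\\
f_*\OO_X(K_X)&=\OO_Y(K_Y)\oplus\bigoplus_i\OO_Y(K_Y+L_i),\label{can}\\
f_*\bigl(\Omega^1_X(K_X)\bigr)&=\Omega^1_Y(\log D)(K_Y)\oplus
\bigoplus_i\Omega^1_Y(\log D_i)(K_Y+L_i).\label{dec}
\end{align}
In our case \eqref{Di} gives $D\sim-3K_Y$ and
$K_Y+L_i\sim E_i-E_{i+2}$.

\section{Calculation of the invariants}

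\begin{claim}\label{inv}
The surface $X$ is minimal of general type, with $K_X^2=6-s$, $p_g=0$ and
$\chi(\OO_X)=1$. The irreducible curves on $Y$ orthogonal to $K_Y$ are the
lines of the arrangement which contain two triple points.
\end{claim}

\begin{proof}
The sum $R_i$ of $E_i$ and the lines $t_i=a_i$, $t_i=b_i$, $x_i=0$ belongs
to $|-K_Y|$. Each component $C$ of $R_i$ is smooth and rational with
$C^2\ge-2$, so $-K_YC\ge0$. Equality holds just for the lines with two
triple points. Any other irreducible curve meets some $R_i$ or is a
component of $Q$, because $H$ is represented by a divisor supported on
$\bigcup R_i$. In both cases its intersection with $-K_Y$ is positive.
Thus $2K_X\sim f^*(-K_Y)$ is nef and $K_X^2=K_Y^2=6-s>0$. The values of
$p_g$ and $\chi(\OO_X)$ follow from \eqref{can}, since
$h^0(E_i-E_{i+2})=\chi(E_i-E_{i+2})=0$.
\end{proof}

\begin{prop}\label{H2}
For every Burniat surface,
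$$H^2(X,\Theta_X)^*\simeq\bigoplus_iH^0\bigl(Y,\OO_Y(H-E_i-Q)\bigr).$$
\end{prop}

\begin{proof}
By Serre duality, we have to find the global sections of the summands of
\eqref{dec}.

A section of the first summand is a section $\omega$ of
$\Omega^1_Y(\log D)$ vanishing along $R_1$. Its residue along a component
$C$ of $D$ is a constant $r_C$, which is zero if $C$ meets $R_1$. By the
residue theorem, $\sum r_C[C]=0$ in $H^2(Y,\CC)$. Since $R_1^2>0$, the
curves disjoint from $R_1$ have a negative definite intersection matrix.
So all $r_C$ vanish, $\omega$ is a regular form on a rational surface, and
$\omega=0$.

Now let $\omega$ be a section of $\Omega^1_Y(\log D_i)(E_i-E_{i+2})$. The
morphism $t_i:Y\to\PP^1$ has $E_i$ as a section, and $D_i$ is contained in
its fibres. Hence the restriction of $\omega$ to a general fibre is a
$1$-form on $\PP^1$ with at most one simple pole, that is, zero. Therefore
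$\omega=\psi\,dt_i$ for a rational function $\psi$.

All fibres of $t_i$ are reduced. So $dt_i$ vanishes along no curve, its
polar divisor is twice the fibre $F=t_i^*(\infty)$, and a simple pole of
$\psi\,dt_i$ along a component of a fibre is automatically logarithmic.
Consequently $\psi\,dt_i$ is a section of our sheaf if and only if
$$\operatorname{div}\psi-2F+D_i+E_i-E_{i+2}\ge0.$$
By \eqref{Di} and $F\sim H-E_i$, we have
$-2F+D_i+E_i-E_{i+2}\sim H-E_{i+1}-Q$.
\end{proof}

\begin{cor}\label{table}
The numbers $h^1(\Theta_X)$ and $h^2(\Theta_X)$ are those listed in
Theorem \ref{main}.
\end{cor}

\begin{proof}
The $i$-th summand consists of the linear forms vanishing at $p_i$ and at
all triple points. Its dimension is $2$ for $s=0$ and $1$ for $s=1$. For
$s\ge2$ it is zero, except that it has dimension $1$ for $\B_4''$ and
$i=1$. Finally, $h^0(\Theta_X)=0$, and the Riemann--Roch theorem gives
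$h^1(\Theta_X)-h^2(\Theta_X)=10\chi(\OO_X)-2K_X^2=2s-2$.
\end{proof}

\section{Campedelli and Burniat surfaces}

{\bf 3.1.} {\it Campedelli surfaces.} A {\it Campedelli arrangement}
consists of seven distinct lines $m_\alpha=0$, labelled by the non-zero
vectors $\alpha\in(\ZZ/2\ZZ)^3$, such that the labels of the lines through
any one point are linearly independent. Put
$g_i=\prod_{\alpha_i=1}m_\alpha$, and let $m$ be any non-zero linear form.
Let $S$ be the normalization of $\PP^2$ in the extension of degree $8$
generated by the three roots $\sqrt{g_i/m^4}$. The {\it Campedelli
surface} is the minimal resolution $\widetilde S$ of $S$.

\begin{lem}[cf. \cite{Mi}]\label{camp}
The surface $\widetilde S$ is minimal of general type, with $K^2=2$,
$\chi(\OO)=1$ and $\pi_1(\widetilde S)\simeq(\ZZ/2\ZZ)^3$.
\end{lem}

\begin{proof}
The forms $m_\alpha$ embed $\PP^2$ in $\PP^6$. Let $Z$ be the preimage of
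this plane under the map $(z_\alpha)\mapsto(z_\alpha^2)$. It is a complete
intersection of four quadrics. Its only singularities are nodes
$z_3^2=z_1^2+z_2^2$ over the triple points of the arrangement. By the
Lefschetz theorem, a complete intersection of dimension at least two in a
projective space is connected and simply connected, whatever its
singularities (see \cite[\S9]{FL}).

The group $\Gamma\simeq(\ZZ/2\ZZ)^6$ of sign changes acts on $Z$ with
quotient $\PP^2$. Since $\sum\alpha=0$, there is an epimorphism
$\Gamma\to(\ZZ/2\ZZ)^3$ sending the change of sign of $z_\alpha$ to
$\alpha$. Its kernel $\Gamma_0\simeq(\ZZ/2\ZZ)^3$ is the subgroup fixing
the three monomials $\sqrt{g_i}=\prod_{\alpha_i=1}z_\alpha$, so
$S=Z/\Gamma_0$. The stabilizer of a point of $Z$ is generated by the sign
changes of the coordinates vanishing there. Their labels are independent,
so $\Gamma_0$ acts freely. Hence $\pi_1(S)\simeq\Gamma_0$, and $S$ has
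only nodes. Since $\omega_Z=\OO_Z(1)$, $K_Z^2=16$ and $\chi(\OO_Z)=8$, the
class $K_S$ is ample, $K_S^2=2$ and $\chi(\OO_S)=1$. Resolving nodes
preserves $\pi_1$, $K^2$, $\chi$ and the nefness of $K$.
\end{proof}

\begin{cor}[{\cite[Theorems 4.2, 4.3]{Ku}}]\label{C}
The variety $\mathcal C$ is irreducible and unirational of dimension $6$.
A generic Campedelli surface has automorphism group $(\ZZ/2\ZZ)^3$.
\end{cor}

\begin{proof}
By the Hurwitz formula, $2K$ is the pull-back of a line. As
$h^0(2K)=K^2+\chi=3$, the map $\widetilde S\to\PP^2$ is the bicanonical
map. So an isomorphism of Campedelli surfaces induces a projective
equivalence of their unlabelled arrangements. The labelled arrangements
form an open subset of $(\check\PP^2)^7$, which gives $14-8=6$ moduli.
Seven generic lines have no projective symmetry, so every automorphism of
a generic surface is a covering transformation.
\end{proof}

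(By \cite{Mi}, the set of Campedelli surfaces is already closed. We do not
use this.)

\medskip
{\bf 3.2.} {\it The Burniat surface with $K^2=2$.}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
Here $\delta_i=x_{i+2}u_i$, where $u_i=x_{i+1}^2-x_{i+2}^2$. Put
$$y_i=x_iu_i,\qquad k=\CC(y_1/y_3,\,y_2/y_3)\subset\CC(\PP^2).$$
The relations $\sum y_ix_i=0$ and $\sum y_ix_{i+1}x_{i+2}=0$ say that the
point $(x_1:x_2:x_3)$ lies on a line and on a smooth conic, both defined
over $k$. Hence $[\CC(\PP^2):k]\le2$. In particular, $k$ is the function
field of a plane with coordinates $(y_1:y_2:y_3)$, and $[\CC(X):k]\le8$.

In this plane take the four sides
$$l_0=y_1+y_2+y_3,\qquad l_i=l_0-2y_i\quad(i=1,2,3)$$
and the three diagonals $y_i$ of a complete quadrilateral. (The subscript
of $l_0$ is not read modulo $3$.) Give $l_i$, $y_i$ and $l_0$ the labels
$e_i$, $e_i+e_{i+1}$ and $e_1+e_2+e_3$, where the $e_i$ are the standard
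basis vectors. The only sets of more than two concurrent lines are
$\{y_i,l_0,l_i\}$ and $\{y_i,l_{i+1},l_{i+2}\}$. In both, the labels add
up to $e_i+e_{i+2}\ne0$. So this is a Campedelli arrangement, with
$g_i=l_0l_iy_iy_{i+2}$.

In terms of $x$ we have $l_0=(x_1-x_2)(x_2-x_3)(x_3-x_1)$, and $l_i$ is
obtained from $l_0$ by changing the sign of $x_i$. Thus
$l_0l_i=-(x_{i+1}-x_{i+2})^2u_{i+1}u_{i+2}$, and
\begin{equation}\label{identity}
g_i=-\bigl((x_{i+1}-x_{i+2})\,u_{i+2}\bigr)^2\,\delta_i\delta_{i+1}.
\end{equation}
By \eqref{field} and \eqref{identity}, each $g_i/l_0^4$ is a square in
$\CC(X)$. Hence $\CC(X)$ contains $\CC(\widetilde S)$, which has degree
$8$ over $k$, and the two fields coincide. Both surfaces are minimal of
general type, so $X\simeq\widetilde S$. Lemma \ref{camp} now gives
$\pi_1(X)$, and with it $\Tors(X)$.
\end{proof}

{\bf 3.3.} {\it The components of the moduli space.} The next statement is
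needed only for the column of the table which differs from \cite{Ku}.

\begin{claim}[\cite{BC3}]\label{nodal}
The canonical model of a surface $X\in\B_4''$ is singular and can be
deformed to a smooth surface.
\end{claim}

\begin{proof}
Let $N\subset D_1$ be the line $t_1=1$, and let $Y\to Y'$ contract this
$(-2)$-curve to a node $o$. By Claim \ref{inv}, the canonical model of $X$
is the normalization of $Y'$ in $\CC(X)$. The only other components of $D$
meeting $N$ are $E_1$ and the line $M=\{x_1=0\}$, and both belong to
$D_2$. The conics through $p_2$, $p_3$ and the two triple points define a
morphism $\varphi:Y\to\PP^1$ with $\varphi^*(0)=E_1+N+M$. Let $\tau$ be a
coordinate on $\CC$, and normalize $Y'\times\CC$ in the extension
generated by
$$\sqrt{\delta_1/\delta_3}\qquad\text{and}\qquad
\sqrt{(\varphi-\tau)\,\delta_2/(\varphi\delta_1)}.$$
Away from $o$, this replaces the part $E_1+M$ of $D_2$ by
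$\varphi^*(\tau)$. Near $\tau=0$ the branch divisor has relative normal
crossings, so the family is smooth there.

Near $N$, the first root defines a double covering branched just along
$N$. The curve over $N$ is a $(-1)$-curve, so the corresponding covering
of $(Y',o)$ is a smooth germ. On it, $E_1$ and $M$ give two smooth
transversal branches, and $\varphi=uv$ in suitable coordinates. The
function $\delta_2/(\varphi\delta_1)$ has even divisor on this germ, so it
is a square. Thus over $o$ the family is $w^2=uv-\tau$. Its fibre at
$\tau=0$ is therefore the canonical model of $X$, with one node, and the
nearby fibres are smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
Recall that $\Aut(X)$ is finite and that the moduli space near $X$ is
$\Def(X)/\Aut(X)$. The germ $\Def(X)$ is smooth of dimension
$h^1(\Theta_X)$ as soon as $h^2(\Theta_X)=0$ or
$\dim\Def(X)\ge h^1(\Theta_X)$.

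A given surface $X$ arises from only finitely many values of the
parameters of Section 1. Indeed, it admits finitely many actions of
$(\ZZ/2\ZZ)^2$, an action determines the pair $(Y,D)$, and the class $H$
which defines $Y\to\PP^2$ is a sum of three components of $D$. Hence each
family is irreducible and unirational of dimension $4-s$. In dimension at
most two it is rational, by the theorems of L\"uroth and Castelnuovo.

Now apply Corollary \ref{table}. For $\B_6$, $\B_5$ and $\B_4'$ we have
$h^1(\Theta_X)=\dim\B$, so $\Def(X)$ is smooth and $\B$ is dense in
$\mathcal M$. For $\B_3$ and $\B_2$ we have $h^2(\Theta_X)=0$, so
$\Def(X)$ is smooth of dimension $4$ and $6$ respectively. By (i) and
Corollary \ref{C}, the six-dimensional component through $\B_2$ is
$\mathcal C$. The families $\B_4'$ and $\B_4''$ are distinguished by
$h^2(\Theta_X)$.

Finally, all surfaces in the closure of $\B_4''$ have singular canonical
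models. By Claim \ref{nodal}, no point of $\B_4''$ is interior to this
closure, which is therefore not a component. It lies in a component of
dimension at least $3=h^1(\Theta_X)$, so $\Def(X)$ is smooth of dimension
$3$ for every $X\in\B_4''$.
\end{proof}

\end{document}
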